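\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[]{A short proof of a fixed point theorem\\
in direct sums of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wi\'{s}nicki's theorem that the weak fixed point
property passes from a Banach space $X$ to every strictly monotone direct sum
of $X$ and a space with the generalized Gossez--Lami Dozo property. The
theorem is reduced to an elementary demiclosedness lemma for a single
nonexpansive mapping. The same lemma applies when the second summand is
uniformly convex in every direction.
\end{abstract}

\maketitle

\section{Introduction}

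Let $C$ be a subset of a Banach space $X$. A mapping $T:C\rightarrow C$ is
called nonexpansive when
\begin{equation*}
\Vert Tu-Tv\Vert \leq \Vert u-v\Vert ,\qquad u,v\in C.
\end{equation*}
If all such mappings have fixed points whenever $C$ is nonempty, convex and
weakly compact, we say that $X$ has the weak fixed point property (WFPP).

Weak normal structure is sufficient for WFPP by Kirk's theorem \cite{Ki} of
1965, while Alspach's example \cite{Al} of 1981 shows that $L_{1}[0,1]$ fails
WFPP. The classical theory is presented in \cite{GoKi}. In 2026, WFPP was
announced for all real reflexive spaces by OpenAI \cite{OAI} and for all
isomorphic copies of subspaces of $c_{0}$ by Barroso \cite{Ba}. Neither result
is used below.

The study of direct sums in this theory began with normal structure, in the
work of Belluce, Kirk and Steiner \cite{BKS} and of Landes \cite{La1,La2}. In
2008, Prus and Wi\'{s}nicki \cite{PrWi} considered a sum $X\oplus Y$ with a
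strictly monotone norm, where $X$ has WFPP and $Y$ has the generalized
Gossez--Lami Dozo property. They obtained WFPP for the sum when $X$ also has
the weak Banach--Saks property or a $1$-unconditional basis. In 2011,
Wi\'{s}nicki \cite{Wi1} showed that no such extra hypothesis is needed. We
know of two proofs of his theorem, the one in \cite{Wi1} and its nonstandard
version in \cite{Wi2}. Both construct a doubly indexed family of sets by
repeatedly applying $T$ and taking convex hulls. They then carry an error
estimate through one index, and sum the errors over the other with the help of
a modulus of monotonicity.

In this note we prove the theorem without that family, the modulus or the
summation of errors. In Section 3 we consider a single nonexpansive mapping
$S$ which asymptotically fixes a suitable weakly null sequence, and show that
$S(0)\in X\times \{0\}$. The mapping is never iterated. The theorem follows
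because the points $S(0)$, for all such $S$, already form a convex
$T$-invariant set. Section 2 recalls the Goebel--Karlovitz lemma, the only
result on nonexpansive mappings that we use without proof. In Section 4 we
recover the second theorem of \cite{Wi1}, where $Y$ is uniformly convex in
every direction.

Several ingredients come from earlier work. From \cite{Wi1} we keep the aim of
placing a minimal invariant set inside $X\times \{0\}$, the use of strict
monotonicity when a triangle inequality is almost an equality, and the choice
of a subsequence by compactness, followed by Mazur's theorem. The last step
also resembles the usual proof of Browder's demiclosedness principle
\cite{Bro}. Convex semigroups of nonexpansive mappings that fix a given set,
or asymptotically fix a given sequence, are due to Bruck \cite{Br1,Br2}. They
are used on minimal invariant sets in \cite[Section 3]{OAI}, and the density
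of a convex orbit in such a set appears in the proof of
\cite[Lemma 3.1]{Ba}. What we add is Lemma \ref{key} and the reduction of the
theorem to it.

\section{Preliminaries}

Throughout, $X$ and $Y$ are Banach spaces and $\Vert \cdot \Vert _{Z}$ is a
strictly monotone norm on $\mathbb{R}^{2}$. This means that
\begin{equation*}
\Vert (s,t)\Vert _{Z}<\Vert (s',t')\Vert _{Z}\quad \text{if}\quad
0\leq s\leq s',\ \ 0\leq t\leq t',\ \ (s,t)\neq (s',t').
\end{equation*}
The direct sum $X\oplus _{Z}Y$ is the space $X\times Y$ normed by
\begin{equation*}
\Vert (x,y)\Vert =\Vert (\Vert x\Vert ,\Vert y\Vert )\Vert _{Z}.
\end{equation*}
Both coordinate projections are bounded. We denote the second one by $P$, so
that $P(x,y)=y$.

Let $T$ be a nonexpansive self-mapping of a nonempty weakly compact convex set
$C$. By weak compactness and Zorn's lemma, there is a minimal set $K$ among
the nonempty closed convex $T$-invariant subsets of $C$. We call it a minimal
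invariant set. It contains an approximate fixed point sequence, that is, a
sequence $(w_{n})$ with $\Vert Tw_{n}-w_{n}\Vert \rightarrow 0$. Indeed, one
may fix $v\in K$ and take for $w_{n}$ the fixed point of the contraction
$u\mapsto \frac{1}{n}v+(1-\frac{1}{n})Tu$ of $K$. The following lemma is
classical.

\begin{lemma}[Goebel \cite{Go}, Karlovitz \cite{Ka}]
\label{GK}
Let $K$ be a weakly compact convex set which is minimal invariant for a
nonexpansive mapping $T$, and let $(w_{n})$ be an approximate fixed point
sequence for $T$ in $K$. Then $\lim_{n}\Vert u-w_{n}\Vert =\diam K$ for each
$u\in K$.
\end{lemma}

Following Jim\'{e}nez-Melado \cite{Ji}, we say that $Y$ has the generalized
Gossez--Lami Dozo property (GGLD) if every weakly null sequence $(y_{n})$ in
$Y$ with $\Vert y_{n}\Vert \rightarrow 1$ satisfies
\begin{equation*}
\limsup_{m\rightarrow \infty }\limsup_{n\rightarrow \infty }
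\Vert y_{n}-y_{m}\Vert >1.
\end{equation*}
This property enters only through the next lemma, a form of
\cite[Lemma 4]{PrWi}. We include its proof.

\begin{lemma}
\label{ggld}
Suppose that $Y$ has the GGLD property. Let $w_{n}=(x_{n},y_{n})$ be a weakly
null sequence in $X\oplus _{Z}Y$ such that
$\lim_{n}\Vert w_{n}-w_{m}\Vert =\lim_{n}\Vert w_{n}\Vert =d$ for every $m$.
Then $\Vert y_{n}\Vert \rightarrow 0$.
\end{lemma}

\begin{proof}
Otherwise, after passing to a subsequence, $\Vert x_{n}\Vert \rightarrow s$
and $\Vert y_{n}\Vert \rightarrow t>0$. The GGLD property, applied to
$(y_{n}/t)$, gives $t'>t$ such that $\limsup_{n}\Vert y_{n}-y_{m}\Vert >t'$
for infinitely many $m$. Since $(x_{n})$ is weakly null, we also have
$\liminf_{n}\Vert x_{n}-x_{m}\Vert \geq \Vert x_{m}\Vert $. For these $m$,
therefore,
\begin{equation*}
\Vert (\Vert x_{m}\Vert ,t')\Vert _{Z}\leq \lim_{n}\Vert w_{n}-w_{m}\Vert =d.
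\end{equation*}
Letting $m\rightarrow \infty $ we get
$\Vert (s,t')\Vert _{Z}\leq d=\Vert (s,t)\Vert _{Z}$, contrary to strict
monotonicity.
\end{proof}

\section{The Main Theorem}

A demiclosedness principle asserts that the weak limit of an approximate fixed
point sequence is a fixed point. We prove a statement of this kind for the
second coordinate alone. It requires no assumption on $X$ or $Y$.

\begin{lemma}
\label{key}
Let $K\subset X\oplus _{Z}Y$ be a bounded convex set of diameter $d$ with
$0\in K$, and let $w_{n}=(x_{n},y_{n})$ be a weakly null sequence in $K$ such
that
\begin{enumerate}
\item[(i)] $\Vert u-w_{n}\Vert \rightarrow d$ for every $u\in K$,
\item[(ii)] $\Vert y_{n}\Vert \rightarrow 0$.
\end{enumerate}
If $S:K\rightarrow K$ is nonexpansive and
$\Vert Sw_{n}-w_{n}\Vert \rightarrow 0$, then $PS(0)=0$.
\end{lemma}

\begin{proof}
Fix $\varepsilon >0$ and put $U=\{u\in K:\Vert PSu\Vert <\varepsilon \}$. We
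claim that for each nonempty norm compact convex set $A\subset U$,
\begin{equation}
\conv(A\cup \{w_{n}\})\subset U\quad \text{for all sufficiently large }n.
\label{claim}
\end{equation}

If not, then for infinitely many $n$ there are $a_{n}\in A$ and a point
$u_{n}\notin U$ on the segment $[a_{n},w_{n}]$. Passing to a subsequence, we
may assume that $a_{n}\rightarrow a\in A$. Write $Sa=(x,y)$ and
$Su_{n}=(p_{n},q_{n})$, so that
$\Vert y\Vert <\varepsilon \leq \Vert q_{n}\Vert $. We may also assume that
$\Vert x-x_{n}\Vert $ tends to some $s$. By monotonicity, the triangle
inequality and the nonexpansiveness of $S$,
\begin{align*}
&\Vert (\Vert x-x_{n}\Vert ,\Vert q_{n}-y_{n}\Vert )\Vert _{Z} \\
&\qquad \leq \Vert (\Vert x-p_{n}\Vert +\Vert p_{n}-x_{n}\Vert ,\
\Vert y-q_{n}\Vert +\Vert q_{n}-y_{n}\Vert )\Vert _{Z} \\
&\qquad \leq \Vert Sa-Su_{n}\Vert +\Vert Su_{n}-w_{n}\Vert \\
&\qquad \leq \Vert a-u_{n}\Vert +\Vert u_{n}-w_{n}\Vert
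+\Vert Sw_{n}-w_{n}\Vert \\
&\qquad \leq \Vert a-a_{n}\Vert +d+\Vert Sw_{n}-w_{n}\Vert ,
\end{align*}
where the last step uses
$\Vert a_{n}-u_{n}\Vert +\Vert u_{n}-w_{n}\Vert =\Vert a_{n}-w_{n}\Vert \leq d$.
Letting $n\rightarrow \infty $ and using (i) and (ii), we obtain
\begin{equation*}
\Vert (s,\varepsilon )\Vert _{Z}\leq d=\lim_{n}\Vert Sa-w_{n}\Vert
=\Vert (s,\Vert y\Vert )\Vert _{Z}.
\end{equation*}
As $\Vert y\Vert <\varepsilon $, this contradicts strict monotonicity and
proves \eqref{claim}.

Since $PSw_{n}=P(Sw_{n}-w_{n})+y_{n}\rightarrow 0$, some $w_{n_{1}}$ belongs
to $U$. Repeated use of \eqref{claim} gives $n_{1}<n_{2}<\dots $ such that
$\conv\{w_{n_{1}},\dots ,w_{n_{k}}\}\subset U$ for every $k$. The sequence
$(w_{n_{k}})$ is weakly null, so by Mazur's theorem $0$ lies in the norm
closure of $U$. Hence $\Vert PS(0)\Vert \leq \varepsilon $ by continuity, and
$\varepsilon $ was arbitrary.
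\end{proof}

The theorem follows by letting $S$ vary.

\begin{theorem}[Wi\'{s}nicki \cite{Wi1}]
\label{main}
If $X$ has WFPP and $Y$ has the GGLD property, then $X\oplus _{Z}Y$ has WFPP
for every strictly monotone norm $\Vert \cdot \Vert _{Z}$.
\end{theorem}

\begin{proof}
Let $T$ be a nonexpansive self-mapping of a nonempty weakly compact convex
subset of $X\oplus _{Z}Y$. Take a minimal invariant set $K$ and an approximate
fixed point sequence $(w_{n})$ in $K$. After passing to a weakly convergent
subsequence and translating, we may assume that $(w_{n})$ converges weakly to
$0\in K$. Condition (i) of Lemma \ref{key} holds by Lemma \ref{GK}, and then
(ii) holds by Lemma \ref{ggld}.

Let $\mathcal{S}$ be the set of all nonexpansive mappings $S:K\rightarrow K$
such that $\Vert Sw_{n}-w_{n}\Vert \rightarrow 0$. This set is convex and
contains the identity. Moreover, $TS\in \mathcal{S}$ whenever
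$S\in \mathcal{S}$, because
\begin{equation*}
\Vert TSw_{n}-w_{n}\Vert \leq \Vert Sw_{n}-w_{n}\Vert
+\Vert Tw_{n}-w_{n}\Vert .
\end{equation*}
Thus $\{S(0):S\in \mathcal{S}\}$ is a nonempty convex $T$-invariant subset of
$K$. So is its closure, which therefore equals $K$. Lemma \ref{key} now shows
that $K\subset X\times \{0\}$.

Write $K=K'\times \{0\}$, where $K'\subset X$ is convex and weakly compact.
Since $\Vert (x,0)\Vert =\Vert (1,0)\Vert _{Z}\Vert x\Vert $, the mapping $T$
induces a nonexpansive self-mapping of $K'$. This mapping has a fixed point
because $X$ has WFPP, and hence so does $T$.
\end{proof}

\section{Consequences}

In a finite-dimensional space weakly null sequences are norm null, so the GGLD
property holds vacuously. This yields the answer given in \cite{Wi1}, for
strictly monotone norms, to a question of Khamsi \cite[p.~999]{Kh}.

\begin{corollary}
\label{finite}
If $X$ has WFPP and $\dim Y<\infty $, then $X\oplus _{Z}Y$ has WFPP.
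\end{corollary}

The space $Y$ is uniformly convex in every direction if, for each unit vector
$e\in Y$ and each $\varepsilon >0$, there is $\delta >0$ such that
$\Vert a+b\Vert \leq 2-\delta $ whenever $\Vert a\Vert ,\Vert b\Vert \leq 1$
and $a-b=\lambda e$ with $\lambda \geq \varepsilon $. In such a space, if
$a_{n}-b_{n}=c$ for all $n$, then
\begin{equation}
\Vert a_{n}\Vert \rightarrow r,\quad \Vert b_{n}\Vert \rightarrow r,\quad
\Vert a_{n}+b_{n}\Vert \rightarrow 2r\quad \Longrightarrow \quad c=0.
\label{uced}
\end{equation}
Indeed, if $c\neq 0$, then $r>0$, and dividing $a_{n}$ and $b_{n}$ by
$\max \{\Vert a_{n}\Vert ,\Vert b_{n}\Vert \}$ contradicts the definition.

In \cite{Wi1} the next theorem is deduced from Corollary \ref{finite} and a
reduction to $Y=\mathbb{R}$, proved for the $\ell _{1}$-sum by Kuczumow, Reich
and Schmidt \cite{KRS}. We give a direct argument. It borrows their idea of
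reducing to one dimension, and Landes' use of limit-affine sequences
\cite{La1}.

\begin{theorem}[Wi\'{s}nicki \cite{Wi1}]
If $X$ has WFPP and $Y$ is uniformly convex in every direction, then
$X\oplus _{Z}Y$ has WFPP for every strictly monotone norm
$\Vert \cdot \Vert _{Z}$.
\end{theorem}

\begin{proof}
Take $K$ and a weakly null sequence $w_{n}=(x_{n},y_{n})$ as in the proof of
Theorem \ref{main}, and let $d=\diam K$. The GGLD property served there only
to give $\Vert y_{n}\Vert \rightarrow 0$, so it suffices to obtain this along
a subsequence.

Fix the separable set $E=\conv\{w_{n}:n\geq 1\}$. By a diagonal argument we
pass to a subsequence for which the limits
\begin{equation*}
f(x)=\lim_{n}\Vert x_{n}-x\Vert ,\qquad g(y)=\lim_{n}\Vert y_{n}-y\Vert
\end{equation*}
exist for all $(x,y)\in E$. The functions $f$ and $g$ are convex, and
$\Vert (f(x),g(y))\Vert _{Z}=d$ on $E$ by Lemma \ref{GK}. If we had
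$g(\lambda y+(1-\lambda )y')<\lambda g(y)+(1-\lambda )g(y')$ for some
$(x,y),(x',y')\in E$ and $0<\lambda <1$, strict monotonicity would give
\begin{equation*}
d<\Vert \lambda (f(x),g(y))+(1-\lambda )(f(x'),g(y'))\Vert _{Z}\leq d.
\end{equation*}
Hence $g$ is affine on $P(E)$. It is also injective there: if $g(y)=g(y')=r$,
then $g(\frac{y+y'}{2})=r$, and \eqref{uced} with $a_{n}=y_{n}-y$ and
$b_{n}=y_{n}-y'$ gives $y=y'$. No real affine function is injective on a
nondegenerate triangle, so the convex set $P(E)$ lies on a line. The weakly
null sequence $(y_{n})$ thus lies in a finite-dimensional subspace, and
$\Vert y_{n}\Vert \rightarrow 0$.
\end{proof}

\end{document}
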